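# Counting horoballs: a short proof of Agol's finiteness theorem for exceptional Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol proved that only finitely many one-cusped orientable hyperbolic 3-manifolds have two exceptional slopes at distance greater than 5. His key estimate rests on the density theorem for Kleinian groups, and hence on the tameness and ending lamination theorems. We prove that estimate by integrating the fact that a finite forest has no more edges than vertices. This gives a short proof of the theorem. The same integral gives an explicit bound: every such manifold has volume less than 19.5.

## 1. Introduction

All 3-manifolds are connected and orientable. A compact 3-manifold with toral or empty boundary is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. We identify it with its interior. A slope $r$ on a hyperbolic manifold $N$ is *exceptional* if the Dehn filling $N(r)$ is not hyperbolic. The distance $\Delta(r,r')$ between two slopes is their intersection number.

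Call $N$ **special** if it is hyperbolic, has one cusp, and has exceptional slopes $r,r'$ with $\Delta(r,r')>5$.

**Theorem A** (Agol [A2, Theorem 4.1]). *There are only finitely many special manifolds. Consequently, only finitely many one-cusped hyperbolic manifolds have more than eight exceptional slopes.*

### Previous work

The difficulty in Theorem A is to control manifolds whose maximal cusp torus has area at most 6. Agol's key lemma [A2, Lemma 3.1] says that this area is at least $2\pi$ when the cusp group and an element realising a self-tangency of the cusp generate a free product $\mathbb Z^2*\mathbb Z$. His proof has three steps.

1. Approximate the group by geometrically finite groups. This uses the density theorem [Oh, NS], which depends on tameness and the ending lamination theorem.
2. Apply the Dehn filling theorem for geometrically finite manifolds of infinite volume.
3. Apply the tube volume estimates of [ACCS, ACS], which come from the paradoxical decompositions of Culler and Shalen [CS].

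Agol remarks that a more direct argument should exist. He deduces by contradiction that special manifolds have bounded volume, and notes that he does not know an explicit bound. He also gives an algorithm to list them, which finds a bound by searching a parameter space.

Two later results are computer-assisted. Lackenby and Meyerhoff [LM] proved that a one-cusped hyperbolic manifold has at most ten exceptional slopes, at mutual distance at most 8. Gabai, Haraway, Meyerhoff, N. Thurston and Yarmola [GHMTY] classified the manifolds with cusp area at most 5.24. They deduced that only the figure-eight knot exterior has more than eight exceptional slopes. Their range covers distance at least 7, but not distance 6. I know of no previous proof of Theorem A other than Agol's.

### What is new

Sections 2–4 are a complete proof of Theorem A. **Steps 1–3 above are replaced by one elementary integral** (Lemma 1). Agol's appeal to a theorem of Jaco and Shalen [JS] is replaced by a Betti number count (Lemma 2), and his two limiting arguments are merged into one. No result of [A2] is assumed. Like Agol, we use the 6-theorem and Gordon's theorem on manifolds with several cusps. Lemma 4, which applies them, is essentially his argument.

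Sections 5 and 6 are not needed for Theorem A. Section 5 proves the following inequality, which to my knowledge is new.

**Theorem B.** *If a hyperbolic 3-manifold $N$ has a maximal cusp whose torus has area $A<2\pi$, then*
$$\operatorname{Vol}(N)\le 2\pi\log\frac{2\pi}{2\pi-A}.$$
*In particular, every special manifold has volume less than $19.5$.*

Section 6 deduces Agol's algorithmic statement, with no parameter search.

The averaging in Lemma 1 is in the spirit of the mass transport principle for invariant forests [BLPS]. In Section 5 we bound volume by showing that certain complementary regions are elementary. That strategy comes from Cooper [Co] and its adaptations in [A2, AL, Sh].

## 2. Quoted results

A *Kleinian group* is a discrete torsion-free subgroup of $\mathrm{PSL}_2(\mathbb C)$. Finitely generated Kleinian groups are residually finite, by Malcev's theorem. We use four other facts.

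**(F1) The 6-theorem** ([A1, La], with geometrization). Choose disjoint horocusps in a cusped hyperbolic manifold. Call a slope *short* if it has length at most 6 on the boundary of its horocusp; there are finitely many short slopes. Filling every cusp along a slope that is not short gives a hyperbolic manifold.

**(F2) Gordon's theorem** [Go, Theorem 1.3]. If $M$ is hyperbolic with at least two cusps, then any two exceptional slopes on the same cusp have distance at most 5.

**(F3) Compact cores** [Sc, Mc]. An irreducible 3-manifold with infinite, finitely generated fundamental group has a *compact core*: a compact submanifold whose inclusion is a homotopy equivalence. The core can be chosen to contain a given boundary torus.

In particular, let $Q$ be a finitely generated non-abelian Kleinian group of infinite covolume, and let $C$ be a core of $\mathbb H^3/Q$. Then $\chi(C)<0$. Otherwise $\partial C$ would consist of incompressible tori, each cutting off a cusp, and the volume would be finite. By first deleting an open horocusp, we can arrange that a given rank-two cusp group is the group of a boundary torus of $C$.

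**(F4) Geometric limits** (Jørgensen and Thurston; see [T1, Chapter 5], [BP, Chapter E]). Let $\Gamma_i$ be Kleinian groups whose nontrivial elements all move a fixed point of $\mathbb H^3$ by at least a fixed positive distance. A subsequence converges geometrically to a Kleinian group $\Gamma$, which contains the limit of every convergent sequence $g_i\in\Gamma_i$. Suppose $M=\mathbb H^3/\Gamma$ has finite volume. Then, along a further subsequence, $\mathbb H^3/\Gamma_i$ is obtained by filling a fixed, possibly empty, set of cusps of $M$ along slopes whose lengths tend to infinity.

## 3. A small cusp forces finite volume

### The graph

Let $\Gamma$ be a group, $P\cong\mathbb Z^2$ a subgroup, and $\gamma\in\Gamma$. Put $Y=T^2\vee S^1$, and let
$$\varphi:\pi_1Y=P*\mathbb Z\longrightarrow\Gamma$$
be the identity on $P$ and send the generator of $\mathbb Z$ to $\gamma$.

The associated $\Gamma$-cover $\widetilde Y\to Y$, which may be disconnected, consists of planes joined by arcs. Collapsing each plane to a point gives a graph $\mathcal G$. Its vertices are the cosets $gP$, and for each $g\in\Gamma$ it has one edge $e_g$, joining $gP$ to $g\gamma P$. Each component of $\widetilde Y$ has fundamental group $\ker\varphi$. Hence
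$$\mathcal G\text{ is a forest}\iff\varphi\text{ is injective}.$$

### The count

Write $\mathbb H^3=\{(z,t):z\in\mathbb C,\ t>0\}$. For $\lambda\ge1$ let $H_\lambda$ be the open horoball $\{t>1/\lambda\}$, and put $H=H_1$. We consider the following situation.

> $(*)$ $\Gamma$ is a Kleinian group. The stabiliser $P$ of $\infty$ is a lattice of translations, and $\mathbb C/P$ has area $A$. The element $\gamma\in\Gamma$ is such that $\gamma H$ is tangent to $H$.

Put $\delta=1-A/(2\pi)$. Let $W_\lambda$ be the image of $H_\lambda$ in $\mathbb H^3/\Gamma$. For $x\in\mathbb H^3$, let $\mathcal G_\lambda(x)$ be the subgraph of $\mathcal G$ induced on the vertices $gP$ with $x\in gH_\lambda$.

**Lemma 1.** *Assume $(*)$. If $\mathcal G_\lambda(x)$ is a forest for every $x$, then*
$$\operatorname{Vol}(W_\lambda)\le\pi\,(1+\log\lambda^2-\delta\lambda^2).\tag{1}$$
*In particular, if $\varphi$ is injective then $A\ge2\pi$.*

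*Proof.* The numbers of vertices and edges of $\mathcal G_\lambda(x)$ are
$$v(x)=\#\{gP: x\in gH_\lambda\},\qquad e(x)=\#\{g: x\in g(H_\lambda\cap\gamma H_\lambda)\}.$$
Both functions are $\Gamma$-invariant. The horoball $\gamma H_\lambda$ is a Euclidean ball of diameter $\lambda$, so its slice at height $t$ has Euclidean area $\pi t(\lambda-t)$. Unfolding the two sums gives
$$\int_{\mathbb H^3/\Gamma}v=\operatorname{Vol}(H_\lambda/P)=\frac{A\lambda^2}{2},$$
$$\int_{\mathbb H^3/\Gamma}e=\operatorname{Vol}(H_\lambda\cap\gamma H_\lambda)=\int_{1/\lambda}^{\lambda}\frac{\pi t(\lambda-t)}{t^3}\,dt=\pi(\lambda^2-1-\log\lambda^2).$$
In particular, $\mathcal G_\lambda(x)$ is finite for almost every $x$. In a finite forest, $v-e$ is the number of components. So $v-e\ge1$ almost everywhere on $W_\lambda$, while $v=e=0$ off $W_\lambda$. Subtracting the integrals gives (1).

If $\varphi$ is injective, then (1) holds for every $\lambda\ge1$. Letting $\lambda\to\infty$ forces $\delta\le0$. ∎

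### Negative Euler characteristic excludes relations

**Lemma 2.** *Let $C$ be a compact 3-manifold with $\chi(C)<0$, and let $P$ be the group of an incompressible boundary torus $T$. Suppose $Q=\pi_1C$ is residually finite and is generated by $P$ and one element $\gamma$. Then $\varphi:P*\mathbb Z\to Q$ is injective.*

*Proof.* Suppose $\mathcal G$ has a cycle, with distinct edges $e_{g_1},\dots,e_{g_n}$. Choose a normal subgroup $Q'\le Q$ of finite index $d$ such that $g_1,\dots,g_n$ are distinct modulo $Q'$. Let $C'$ and $Y'$ be the corresponding $d$-fold covers of $C$ and $Y$, and put $k=[Q:PQ']$.

The connected complex $Y'$ consists of $k$ tori joined by $d$ arcs, so
$$b_1(Y')=2k+(d-k+1)=d+k+1.$$
The cycle gives a loop in $\widetilde Y$ whose image in $Y'$ crosses $n$ different arcs once each. This image is nonzero in $H_1(Y';\mathbb Q)$, and it is killed by the surjection $\pi_1Y'\to Q'=\pi_1C'$. Hence $b_1(C')\le d+k$.

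On the other hand, $\chi(\partial C)=2\chi(C)<0$, so $\partial C'$ has a component besides the $k$ tori over $T$. Therefore $b_2(C')\ge k$. Since $\chi(C')=d\chi(C)\le-d$,
$$b_1(C')=1+b_2(C')-\chi(C')\ge d+k+1,$$
a contradiction. ∎

**Proposition 3.** *Assume $(*)$. If $A<2\pi$, then $\Gamma$ has finite covolume.*

*Proof.* Otherwise the non-abelian subgroup $Q=\langle P,\gamma\rangle$ has infinite covolume. By (F3) and Lemma 2, $\varphi$ is injective. By Lemma 1, $A\ge2\pi$. ∎

## 4. Proof of Theorem A

Let $M$ be hyperbolic with boundary tori $T_0,\dots,T_m$, where $m\ge1$. Define $S(M,T_0)$ to be the finite set of slopes on $T_1,\dots,T_m$ that are

- short in $M$, or
- short in $M(r)$, for some short slope $r$ on $T_0$ with $M(r)$ hyperbolic.

Any choice of disjoint horocusps in these manifolds will do.

**Lemma 4.** *Let $s_j$ be a slope on $T_j$ for $1\le j\le m$. If $N=M(s_1,\dots,s_m)$ is special, then some $s_j$ lies in $S(M,T_0)$.*

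*Proof.* Suppose none does, and let $r$ be an exceptional slope of $N$. By (F1) applied to $M$, the slope $r$ is short in $M$. If $M(r)$ were hyperbolic, then (F1) applied to $M(r)$ would make $N(r)$ hyperbolic. So $r$ is exceptional for $M$. By (F2), any two such slopes have distance at most 5, so $N$ is not special. ∎

Let $N$ be special, and let $A$ be the area of its maximal cusp torus. By (F1), its exceptional slopes have length at most 6 on that torus. Two slopes $r,r'$ span a parallelogram of area $\Delta(r,r')A$. Hence $6A\le36$, that is,
$$A\le6.\tag{2}$$

Now suppose that $N_i=\mathbb H^3/\Gamma_i$ is an infinite sequence of distinct special manifolds. Conjugate $\Gamma_i$ so that $H$ covers the maximal cusp, and some translate $\gamma_iH$ is tangent to $H$ at $(0,1)$. Then
$$\gamma_i(z)=\frac{u_i}{z-c_i},\qquad |u_i|=1.$$

Let $P_i$ be the stabiliser of $\infty$. The $P_i$-translates of $\gamma_iH$ are disjoint balls of diameter 1, so every nonzero translation in $P_i$ has length at least 1. Together with (2), this bounds a reduced basis of $P_i$. Multiplying $\gamma_i$ on the right by an element of $P_i$, we may assume that $c_i$ is bounded too. Pass to a subsequence along which $u_i$, $c_i$ and the bases converge. The limiting basis spans a lattice of coarea at most 6.

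Every nontrivial element of $\Gamma_i$ moves the point $(0,2)$ a definite distance: it either translates by Euclidean length at least 1, or moves the point out of $H$. By (F4) we may pass to a geometric limit $\Gamma$. It contains the limiting lattice and $\gamma=\lim\gamma_i$. Since $\Gamma$ is discrete and torsion-free, its full stabiliser of $\infty$ is also a lattice of translations. So $(*)$ holds with $A\le6<2\pi$. By Proposition 3, $M=\mathbb H^3/\Gamma$ has finite volume.

By (F4) we may assume that each $N_i$ is obtained by filling all cusps of $M$ except a fixed one, $T_0$, along slopes whose lengths tend to infinity. At least one cusp is filled, because the $N_i$ are distinct. For large $i$, none of the filling slopes lies in the finite set $S(M,T_0)$. This contradicts Lemma 4, so there are finitely many special manifolds.

Finally, as observed in [A1], distinct slopes at distance at most 5 have distinct images in the projective line over $\mathbb F_7$, which has eight points. So a one-cusped hyperbolic manifold with more than eight exceptional slopes is special. ∎

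## 5. The explicit bound

The idea is to inflate the cusp until the first cycle appears. Lemma 1 bounds the volume swallowed up to that moment. We show that this is at least half the volume of the manifold.

This section uses two further results.

- Fundamental groups of Haken manifolds are residually finite [He].
- A compact irreducible atoroidal 3-manifold with a boundary component of genus at least 2 has a complete hyperbolic metric of infinite volume on its interior, in which its boundary tori are cusps [T2].

**Lemma 5.** *Let $N$ be a compact 3-manifold that is hyperbolic. Let $U\subset\operatorname{int}N$ be a handlebody whose fundamental group has non-abelian image in $\pi_1N$, and put $N^\circ=N\setminus\operatorname{int}U$. Then $N^\circ$ is irreducible. Every finitely generated subgroup $G\le\pi_1N^\circ$ with non-abelian image in $\pi_1N$ has $\chi(G)<0$.*

*Proof.* No ball in $N$ contains $U$, so $N^\circ$ is irreducible, and hence aspherical. By (F3), every nontrivial finitely generated subgroup of $\pi_1N^\circ$ has $\chi\le0$.

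An embedded torus in $N$ bounds a solid torus, is boundary-parallel, or lies in a ball. In each case it cuts off a piece with abelian image in $\pi_1N$, and this piece cannot contain $U$. Let $Z$ be the piece of the torus decomposition of $N^\circ$ that contains $\partial U$. It follows that each component of $N^\circ\setminus Z$ has abelian image in $\pi_1N$. Since $\partial U$ has genus at least 2, the piece $Z$ is not Seifert fibred, so it is atoroidal. By [T2], $\pi_1Z$ is a Kleinian group of infinite covolume.

Split $\pi_1N^\circ$ along the frontier tori of $Z$. Every edge of the Bass–Serre tree has one end of type $Z$. Let $\mathcal T$ be a minimal $G$-invariant subtree. It presents $G$ as a finite graph of finitely generated groups, whose edge groups are subgroups of $\mathbb Z^2$.

If some edge group is trivial, then $G=G_1*G_2$ with both factors nontrivial, since $G$ is not cyclic. In that case $\chi(G)=\chi(G_1)+\chi(G_2)-1<0$.

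Otherwise all edge groups have $\chi=0$ and all vertex groups have $\chi\le0$. So $\chi(G)\le\chi(G_w)$ for every vertex $w$ of $\mathcal T$. We can choose $w$ of type $Z$, since otherwise $\mathcal T$ is a single vertex and $G$ has abelian image in $\pi_1N$.

The group $G_w$ is non-abelian. This is clear if $\mathcal T=\{w\}$. If not, minimality gives two edges of $\mathcal T$ at $w$, and their stabilisers contain parabolics with different fixed points. Thus $G_w$ is a finitely generated non-abelian Kleinian group of infinite covolume, and $\chi(G_w)<0$ by (F3). ∎

### Proof of Theorem B

Write $N=\mathbb H^3/\Gamma$, with $H$ covering the given maximal cusp. Choose $\gamma$ so that $(*)$ holds. Then $\delta>0$. Put $F(\lambda)=\operatorname{Vol}(W_\lambda)$.

**Step 1: the first cycle.** Consider the set of $\lambda\ge1$ for which every $\mathcal G_\lambda(x)$ is a forest. It is an interval containing 1. It is bounded by (1). It is closed because horoballs are open and cycles are finite. Call it $[1,\lambda_0]$. Applying $1+\log u\le u$ with $u=\delta\lambda_0^2$ in (1) gives
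$$F(\lambda_0)\le\pi\log(1/\delta).\tag{3}$$

Let $\rho$ be the distance in $N$ from $W_1$, so that $W_\lambda=\{\rho<\log\lambda\}$ for $\lambda>1$. Put $\Omega=\{\rho>\log\lambda_0\}$.

**Step 2: every component of $\Omega$ has abelian image in $\Gamma$.** Otherwise $\Omega$ contains a handlebody $U$ with non-abelian image. Since $U$ is compact, it misses $W_\lambda$ for some $\lambda>\lambda_0$. Let $N^\circ$ be as in Lemma 5.

Map $Y$ into $W_\lambda\subset N^\circ$ as follows. Send the torus to $\{t=2\}/P$. Send the circle to a loop representing $\gamma$ whose lift stays in the closure of $H\cup\gamma H$.

Let $G$ be the image of $\pi_1Y$ in $\pi_1N^\circ$. It maps onto the non-abelian group $\langle P,\gamma\rangle$, so $\chi(G)<0$ by Lemma 5. It is residually finite by [He]. The boundary torus of $N^\circ$ with group $P$ lifts to the cover with group $G$. By (F3), that cover has a compact core containing the lifted torus. Lemma 2 now shows that $\pi_1Y\to\pi_1N^\circ$ is injective.

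However, some $\mathcal G_\lambda(x)$ contains a cycle, with vertices $g_1P,\dots,g_nP$. This gives an essential loop in $\widetilde Y$ whose image in $\mathbb H^3$ lies in $\bigcup_j g_jH_\lambda$. These horoballs are convex and all contain $x$, so their union is contractible. Projecting, we get an essential loop in $Y$ that becomes null-homotopic in $W_\lambda\subset N^\circ$. This is a contradiction.

**Step 3: $\operatorname{Vol}(N)\le2F(\lambda_0)$.** The Ford region, consisting of the points that are highest in their $\Gamma$-orbits, has the form $\{t\ge h(z)\}$. Modulo $P$ it is a fundamental domain, so
$$F(\lambda)=\frac12\int_{\mathbb C/P}\min\{\lambda,1/h(z)\}^2\,d\mathrm{Area}(z).$$
Thus $F$ is continuous, and $F(\lambda)/\lambda^2$ is non-increasing.

Every abelian Kleinian group preserves a smooth vector field $X$ on $\mathbb H^3$ with $|X|\le1$ and $\operatorname{div}X=2$. For a trivial group, or a parabolic group fixing $\infty$, take $X=-t\,\partial_t$. For a loxodromic group take $X=\tanh(r)\,\partial_r$, where $r$ is the distance from the axis. By Step 2, each component of $\Omega$ lifts to the quotient of $\mathbb H^3$ by an abelian group. So $\Omega$ carries such a field $X$.

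Let $\lambda_0<\lambda<\mu$. Let $f$ be 0 on $W_\lambda$, 1 off $W_\mu$, and linear in $\rho$ in between. The support of $f$ lies in $\Omega$, so $fX$ extends by zero to a bounded, locally Lipschitz field on $N$. The divergence theorem gives $\int_N\operatorname{div}(fX)=0$; cusps contribute nothing, since their cross-sections have area tending to zero. Hence
$$2\bigl(\operatorname{Vol}(N)-F(\mu)\bigr)\le2\int_N f\le\int_N|\nabla f|\le\frac{F(\mu)-F(\lambda)}{\log(\mu/\lambda)}\le F(\lambda)\,\frac{(\mu/\lambda)^2-1}{\log(\mu/\lambda)}.$$
Let $\mu\to\lambda$, and then $\lambda\to\lambda_0$. We obtain $\operatorname{Vol}(N)\le2F(\lambda_0)$.

With (3), this gives $\operatorname{Vol}(N)\le2\pi\log(1/\delta)$, which is the stated inequality. For a special manifold $A\le6$ by (2), and $2\pi\log\frac{2\pi}{2\pi-6}=19.47\ldots$ ∎

## 6. Listing the special manifolds

We use the following standard facts.

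- There is a universal constant $K$ such that every hyperbolic $N$ contains a link of closed geodesics, possibly empty, whose exterior can be triangulated with at most $K\operatorname{Vol}(N)$ tetrahedra (Jørgensen and Thurston; see [KR]).
- The exterior of a link of closed geodesics in a hyperbolic manifold is hyperbolic [Ko].
- There are algorithms to decide whether a triangulated 3-manifold with toral or empty boundary is hyperbolic, to compute its hyperbolic structure, and to decide whether two such hyperbolic manifolds are homeomorphic [Ma, Ku]. Hence short slopes, and the sets $S(M,T_0)$, can be computed.

**Corollary C** (Agol [A2, Theorem 5.5]). *There is an algorithm that lists the special manifolds and halts.*

*Proof.* For a hyperbolic manifold $M$ with a boundary torus $T_0$, define $\mathrm{Search}(M,T_0)$ as follows.

- If $\partial M=T_0$, test the fillings along all short slopes for hyperbolicity. By (F1) this decides whether $M$ is special. Output $M$ if it is.
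- Otherwise, run $\mathrm{Search}(M(s),T_0)$ for each $s\in S(M,T_0)$ such that $M(s)$ is hyperbolic.

The procedure halts, because it branches finitely and each recursive call removes a cusp. Run it on every hyperbolic $M$ triangulated with at most $20K$ tetrahedra, for every choice of $T_0$, and discard repetitions.

Let $N$ be special. By Theorem B, the procedure is called on the exterior of some geodesic link $L\subset N$, with $T_0=\partial N$. If $L$ is nonempty, Lemma 4 shows that the meridian of some component lies in $S(M,T_0)$. Filling along that meridian gives the exterior of a smaller geodesic link. This exterior is hyperbolic, so the procedure is called on it too. By induction the procedure reaches $N$, and outputs it. ∎
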